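\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Inf}{\mathsf{I}}
\newcommand{\Gnp}{G_{n,p}^{(r)}}
\newcommand{\Ck}{C_k^{(r)}}

\title{Random Tur\'an theorem for odd hypergraph cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $r$-uniform hypergraphs $G$ and $F$, let $\ex(G,F)$ be the size of a largest $F$-free subgraph of $G$. We consider the case where $G$ is the random hypergraph $\Gnp$ and $F$ is the linear cycle $\Ck$ of odd length $k\ge5$. Beyond the deletion threshold, $\ex(\Gnp,\Ck)$ grows like a power of $p$. The exponent was known to be positive and at most of order $1/r$. We show that it is of order $1/(rk^2)$, with absolute implied constants. This holds in a polynomial range of $p$ for every $r\ge3$. For $r\ge320$ it holds up to the point where stars take over, which we locate to the same accuracy.

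The main new ingredient is a family of linear hypergraphs with very few closed walks of length $k$, built from symmetric rank-metric codes. It determines the Sidorenko gap of $\Ck$ up to a factor that tends to $2$ as $k$ grows.
\end{abstract}

\section{Introduction}

An $r$-graph is an $r$-uniform hypergraph. If $G$ and $F$ are $r$-graphs, then $\ex(G,F)$ denotes the largest number of edges in a subgraph of $G$ containing no copy of $F$. A complete host $G$ gives the classical Tur\'an problem.

Here the host is $\Gnp$, in which each $r$-subset of an $n$-set is an edge independently with probability $p=p(n)$. The forbidden $r$-graph is the linear cycle $\Ck$, which has $k$ cyclically ordered edges. Consecutive edges share exactly one vertex, called a \emph{joint}, the $k$ joints are distinct, and other pairs of edges are disjoint. We keep $r$ and $k$ fixed, and \emph{a.a.s.} means with probability tending to $1$ as $n\to\infty$.

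Conlon and Gowers~\cite{CG} and Schacht~\cite{S} essentially settled the random Tur\'an problem when $F$ is not $r$-partite. The $r$-partite case is much less understood. Morris and Saxton~\cite{MS} treated even cycles in graphs, and Mubayi and Yepremyan~\cite{MY} began the study of linear even cycles in hypergraphs. To describe what is known, put
$$p_0=n^{-(r-1)+\frac1{k-1}}\qquad\text{and}\qquad m_0=p_0n^r=n^{1+\frac1{k-1}}.$$
For $p\ll p_0$ all copies of $\Ck$ can be destroyed by deleting a negligible share of the edges. For larger $p$, two obvious candidates are a subgraph with about $m_0$ edges obtained by deletion and a star with about $pn^{r-1}$ edges. When $k$ is even and $r\ge4$, nothing does substantially better.

\begin{theorem}[\cite{MY2,NieEven}]\label{thm:even}
If $r\ge4$, $k\ge4$ is even and $p\ge p_0$, then a.a.s.
$$\ex(\Gnp,\Ck)=\max\{m_0,\,pn^{r-1}\}\,n^{o(1)}.$$
\end{theorem}

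Mubayi and Yepremyan~\cite{MY} raised the problem for odd cycles and predicted a different answer. The triangle was solved by Nie, Spiro and Verstra\"ete~\cite{NSV} for $r=3$ and by Nie~\cite{Nie} for all $r$. For longer odd cycles the known bounds are as follows. The upper bound is due to Nie, and the lower bound is due to Nie and Spiro, building on work of Conlon, Lee and Sidorenko.

\begin{theorem}[\cite{CLS,Nie,NS1}]\label{thm:old}
Let $r\ge3$, let $k$ be odd, and put $\gamma=\frac{k-2}{(k-1)(r-1)-1}$. There is $\varepsilon=\varepsilon(k,r)>0$ such that for $p\ge p_0$ a.a.s.
$$m_0(p/p_0)^{\varepsilon}\,n^{-o(1)}\le\ex(\Gnp,\Ck)\le\max\{m_0(p/p_0)^{\gamma},\,pn^{r-1}\}\,n^{o(1)}.$$
\end{theorem}

The constant $\varepsilon$ is unspecified, while $\gamma$ has order $1/r$. Nie~\cite{Nie} suggested that $\gamma$ is not the truth for $k\ge5$ and asked for the correct magnitude.

The question is tied to the failure of Sidorenko's inequality for hypergraphs. Let $t_F(H)$ be the probability that a uniformly random map $V(F)\to V(H)$ is a homomorphism, and let $t(H)$ be this probability when $F$ is a single edge. The \emph{Sidorenko gap} of $F$, introduced in~\cite{NS1} (see also~\cite{Lee}), is
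$$s(F)=\sup\{s:\ t_F(H)=t(H)^{e(F)+s}>0\text{ for some $r$-graph }H\}.$$
Nie and Spiro~\cite{NS1} showed that lower bounds on $s(F)$ give lower bounds on $\ex(\Gnp,F)$, and they posed the problem of estimating $s(F)$. They proved that $s(C_3^{(r)})=1/(r-2)$, using the construction of Ruzsa and Szemer\'edi~\cite{RS}. For odd $k\ge5$ the bounds in~\cite{CLS,NS1} are $0<s(\Ck)\le(k-2)/(r-2)$.

In this paper we find the order of magnitude, in both $k$ and $r$, of the Sidorenko gap and of the exponent in Theorem~\ref{thm:old}. The principal step is an algebraic substitute for the Ruzsa--Szemer\'edi construction that works for every odd length.

\section{Main result}

For $r\ge3$ and odd $k\ge5$ let
$$\alpha=\frac1{(k-1)\big(k(r-1)-2\big)+1}\qquad\text{and}\qquad\beta=\frac{320}{r(k-1)^2}.$$
Note that $\frac1{rk^2}\le\alpha\le\beta\le\frac{500}{rk^2}$.

\begin{theorem}\label{thm:main}
Let $r\ge3$ and let $k\ge5$ be odd. Each of the following holds a.a.s.
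\begin{itemize}
\item[(i)] If $p\ge p_0$, then $\ex(\Gnp,\Ck)\ge m_0(p/p_0)^{\alpha}\,n^{-o(1)}$.
\item[(ii)] If $p_0\le p\le p_0n^{\min\{1,\,r/320\}}$, then $\ex(\Gnp,\Ck)\le m_0(p/p_0)^{\beta}(\log n)^{O(1)}$.
\item[(iii)] If $r\ge320$ and $p\ge p_0n$, then $\ex(\Gnp,\Ck)\le\max\{m_0n^{\beta}(\log n)^{O(1)},\,O(pn^{r-1})\}$.
\end{itemize}
\end{theorem}

We have not tried to optimize the number $320$. What matters is that it does not depend on $k$. For $r\ge320$ the theorem gives the following counterpart of Theorem~\ref{thm:even}.

\begin{corollary}\label{cor:main}
Let $r\ge320$, let $k\ge5$ be odd and fix $\varepsilon>0$. Then a.a.s.
$$\ex(\Gnp,\Ck)=\begin{cases}
(1+o(1))p\binom nr,&\text{if }n^{-r}\ll p\ll p_0,\\[2pt]
m_0(p/p_0)^{\theta}\,n^{o(1)}\ \text{ for some }\theta\in\big[\frac1{rk^2},\frac{500}{rk^2}\big],&\text{if }p_0\le p\le p_0n,\\[2pt]
\Theta(pn^{r-1}),&\text{if }p\ge p_0n^{1+\beta+\varepsilon},
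\end{cases}$$
where $\theta$ may depend on $n$ and $p$. For $p_0\le p\le p_0n^{1+\alpha}$, a.a.s. $\ex(\Gnp,\Ck)\ge n^{\alpha^2-o(1)}\cdot pn^{r-1}$.
\end{corollary}

\begin{proof}
In the first range $e(\Gnp)$ is concentrated, and the expected number of copies of $\Ck$ is $O(p^kn^{k(r-1)})=o(pn^r)$. By Markov's inequality we may delete an edge from each copy. The second range is given by Theorem~\ref{thm:main}(i) and (ii).

For the rest, observe that $pn^{r-1}=m_0(p/p_0)/n$. In the third range this is at least $m_0n^{\beta+\varepsilon}$, so (iii) gives the upper bound. The edges through a fixed vertex give the lower bound. Finally, if $p/p_0\le n^{1+\alpha}$, then the bound in (i) exceeds $pn^{r-1}$ by the factor $n^{1-o(1)}(p/p_0)^{\alpha-1}\ge n^{\alpha^2-o(1)}$.
\end{proof}

Thus stars become optimal, up to a constant factor, at $p=p_0n^{1+\Theta(1/(rk^2))}$. For even cycles this happens at $p_0n^{1+o(1)}$. Part (i) of Theorem~\ref{thm:main} comes from the lower bound in our second result.

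\begin{theorem}\label{thm:gap}
For every $r\ge3$ and every odd $k\ge5$,
$$\frac1{k(r-1)-2}\le s(\Ck)\le\frac2{(k-3)(r-1)}.$$
\end{theorem}

The two sides differ by a factor less than $2k/(k-3)$. We do not determine $s(\Ck)$ exactly. In fact, the last section gives a better lower bound when $k=5$.

\section{Notation}

From now on $k=2\ell+1$ with $\ell\ge2$. Implied constants may depend on $k$ and $r$ only, and $f\lesssim g$ means $f\le(\log n)^{O(1)}g$. Logarithms are natural, and $[r]=\{1,\dots,r\}$.

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The number of edges containing the vertices $x,y,\dots$ is $d(x,y,\dots)$. If $\mathcal F$ is a family of subgraphs of an $r$-graph, then $\Delta_j(\mathcal F)$ is the largest number of members of $\mathcal F$ containing $j$ given edges. Shannon entropy and mutual information are denoted by $\Ent$ and $\Inf$.

\section{Tools}

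The first tool packages the container method of~\cite{BMS,ST}. We need only the case where $\tau$ does not depend on $m$.

\begin{theorem}[\cite{NS2}, Proposition 2.6]\label{thm:containers}
Let $F$ be an $r$-graph, let $C>0$, and let $M=M(n)$ and $\tau=\tau(n)\ge1$ be positive functions. Suppose that, for large $n$, every $n$-vertex $r$-graph with $m\ge M$ edges contains a nonempty family $\mathcal F$ of copies of $F$ with
$$\Delta_j(\mathcal F)\le(\log n)^C\,\frac{|\mathcal F|}{m}\Big(\frac\tau m\Big)^{j-1}\qquad\text{for }1\le j\le e(F).$$
Then there is $C'$ such that, if $pM\to\infty$, a.a.s. $\ex(\Gnp,F)\le\max\{C'pM,\,\tau(\log n)^{C'}\}$.
\end{theorem}

\begin{theorem}[\cite{NS1}, Theorem 1.4]\label{thm:transfer}
Let $F$ be an $r$-graph with $e(F)\ge2$ and $\kappa:=\frac{v(F)-r}{e(F)-1}<r$. If $p\ge n^{-\kappa}$, then a.a.s.
$$\ex(\Gnp,F)\ge n^{r-\kappa-o(1)}(pn^{\kappa})^{\frac{s(F)}{e(F)-1+s(F)}}.$$
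\end{theorem}

\begin{lemma}[Moore determinant; see \cite{LN}, Lemma 3.51]\label{lem:moore}
If $b_1,\dots,b_\rho$ lie in a finite extension of $\F_q$ and are linearly independent over $\F_q$, then the matrix $(b_i^{q^j})_{1\le i\le\rho,\ 0\le j<\rho}$ is nonsingular.
\end{lemma}

\begin{lemma}[Behrend~\cite{Beh}; see \cite{Ruzsa}]\label{lem:behrend}
For fixed $r$ there are sets $R_0\subseteq[M]$ of size $M^{1-o(1)}$ such that, for all $u,v\in[r]$, every solution of $ux+vy=(u+v)z$ in $R_0$ has $x=y=z$.
\end{lemma}

\section{Proofs}

We begin with the upper bounds, which rest on a balanced supersaturation theorem. As in~\cite{MY}, cycles are found among the pairs covered by edges and then expanded. An odd cycle must use three vertices of a single edge at some stage. We start from such a triple, walk away from it, and then resample two routes back. Gishboliner, Shapira and Wigderson~\cite{GSW} grow odd cycles from triangles in a similar way in dense graphs. The point here is that a walk of length $\ell$ forgets its origin slowly at most times, so the resampling costs only a $1/\ell$ share of the density.

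\begin{theorem}\label{thm:supersat}
For $r\ge3$ and odd $k\ge5$ there is $C$ such that the following holds for large $n$. Let $0\le\xi\le\min\{1,r/320\}$ and $\tau=m_0n^{\beta\xi}$. Every $n$-vertex $r$-graph $G$ with $m\ge Cn^{r-\xi}$ edges contains a nonempty family $\mathcal F$ of copies of $\Ck$ such that
$$\Delta_j(\mathcal F)\le(\log n)^C\,\frac{|\mathcal F|}{m}\Big(\frac\tau m\Big)^{j-1}\qquad\text{for }1\le j\le k.$$
\end{theorem}

\begin{proof}
We first pass to a subgraph with controlled degrees and study a random walk on three of its parts. We then define a random closed walk of length $k$. We show that it is often a linear cycle and that it rarely contains any given set of edges. Set
$$\delta=4\xi/r\le1/80,\qquad L=10k^2r,\qquad\text{so that}\quad\tau^{k-1}=n^{k+40\delta/\ell}.$$

Call a pair of vertices \emph{heavy} if it lies in at least $r^2mn^{\delta-2}$ edges of $G$. There are at most $n^{2-\delta}/2$ heavy pairs. Call a triple \emph{light} if it contains no heavy pair. If an edge contains no light triple, then a maximal matching of heavy pairs inside it misses at most two of its vertices. Such an edge therefore contains $\mu=\lceil(r-2)/2\rceil\ge r/4$ disjoint heavy pairs. The number of these edges is at most
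$$(n^{2-\delta}/2)^\mu\,n^{r-2\mu}\le n^{r-\xi}/2\le m/2.$$
A random partition now gives parts $V_1,\dots,V_r$ and $m_1\ge m/(2r^r)$ edges, each meeting every part once and meeting $V_1\cup V_2\cup V_3$ in a light triple. Keep only these edges.

As long as some vertex has positive degree less than $m_1/(4n)$, or some $(r-1)$-set has positive degree less than $L$, delete all edges containing it. For $C$ large, at most $m_1/4+Ln^{r-1}\le m_1/2$ edges are deleted. Let $H$ be the remaining $r$-graph, let $h=e(H)=\Theta(m)$, and let $U$ be the set of non-isolated vertices in $V_1\cup V_2\cup V_3$. With degrees taken in $H$, we have:
\begin{itemize}
\item[(P1)] $d(x)=\Omega(m/n)$ for $x\in U$;
\item[(P2)] $d(x,y)=O(mn^{\delta-2})$ for distinct $x,y\in U$;
\item[(P3)] $d(x,y,z)\le d(x,y)/L$ for all distinct vertices $x,y,z$.
\end{itemize}
To see (P3), note that for every edge $e\supseteq\{x,y,z\}$ the set $e\setminus\{z\}$ lies in at least $L$ edges. These all contain $x$ and $y$, and different choices of $e$ give disjoint sets of edges because $H$ is $r$-partite.

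A \emph{step} is a triple $(x,e,y)$, where $e\in E(H)$ and $x,y$ are distinct vertices of $e\cap U$. There are $6h$ steps, of which $2d(x)$ start at $x$. The random walk that always takes a uniformly chosen step from its current vertex is reversible, with stationary distribution $\pi(x)=d(x)/(3h)$. A \emph{stationary walk} is one started from $\pi$. Its reversal and its subwalks are again stationary. For $t\ge1$ let
$$K_t(x,y)=\Prob[x_t=y\mid x_0=x]/\pi(y).$$
By (P1) and (P2), $K_1\le B$ for some $B=O(n^\delta)$ with $B\ge1$. Since $K_t(x,y)$ is an average of values of $K_1$, we get:
\begin{itemize}
\item[(P4)] $K_t(x,y)\le B$ for all $t,x,y$, and $\Omega(1/n)\le\pi(x)\le O(n^{\delta-1})$.
\end{itemize}
A stationary walk equals a given sequence of $t$ steps, with vertices $x_0,\dots,x_t$, with probability
\begin{equation}\label{eq:walk}
(6h)^{-t}\prod_{0<i<t}\pi(x_i)^{-1}.
\end{equation}
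This is $O(m^{-t}n^{t-1})$, and it is $O((n/m)^t)$ after conditioning on $x_0$. The sum of \eqref{eq:walk} over all walks of length $t$ from $x$ to $y$ is $\pi(x)\pi(y)K_t(x,y)$.

Put
$$w=\log\log n,\qquad\lambda=\frac{40(\log B+\ell w)}{\ell},\qquad\Lambda=e^{\lambda+w}\lesssim n^{40\delta/\ell}.$$
Call a walk with vertices $x_0,\dots,x_\ell$ \emph{regular} if
$$K_{\ell-i}(x_i,x_\ell)\le\Lambda^iK_\ell(x_0,x_\ell)\qquad\text{for all }1\le i\le\ell/2.$$

\begin{claim}\label{cl:regular}
A stationary walk of length $\ell$ is regular with probability at least $19/20-o(1)$.
\end{claim}

\begin{proof}
For $0\le i<j\le\ell$ let $f(i,j)=\log K_{j-i}(x_i,x_j)$. We claim that each of the random variables
\begin{equation}\label{eq:three}
-f(i,j),\qquad f(i,j)-f(i',j),\qquad\big(f(i',\ell)-f(0,\ell)\big)-\big(f(i',j)-f(0,j)\big),
\end{equation}
where $0\le i\le i'<j\le\ell$, has exponential of expectation at most $1$.

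For the first, this holds because $(x_i,x_j)$ has law $\pi(x)\pi(y)K_{j-i}(x,y)$. For the second, condition on $x_0,\dots,x_{i'}$. Then $x_j$ has law $\pi(y)K_{j-i'}(x_{i'},y)$, so the expectation is at most $\sum_y\pi(y)K_{j-i}(x_i,y)=1$. The exponential of the third is
$$\Prob[x_{i'}\mid x_0,x_\ell]\,/\,\Prob[x_{i'}\mid x_0,x_j].$$
Given $x_0,x_j,x_\ell$, the law of $x_{i'}$ is the denominator, so again the expectation is at most $1$. By Markov's inequality, the event $\mathcal E$ that all the variables in \eqref{eq:three} are at most $w$ has probability $1-o(1)$.

Say that $(i,j)$ is \emph{steep} if $f(i',j)-f(i,j)>(i'-i)\lambda$ for some \emph{witness} $i'$ with $i<i'<j$. Assume $\mathcal E$. Let $i_1$ be least with $(i_1,\ell)$ steep, and let $i_1'$ be a witness. Let $i_2\ge i_1'$ be least with $(i_2,\ell)$ steep, and continue in this way. The resulting intervals $[i_u,i_u')$, of which there are at most $\ell$, cover every $i$ for which $(i,\ell)$ is steep. Telescoping, and using (P4) and the first two variables in \eqref{eq:three}, we obtain
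$$\lambda\sum_u(i_u'-i_u)\le\sum_u\big(f(i_u',\ell)-f(i_u,\ell)\big)\le\log B+\ell w.$$
So on $\mathcal E$ at most $\ell/40$ pairs $(i,\ell)$ are steep.

By stationarity, $(\ell-t,\ell)$ and $(0,t)$ are steep with the same probability. Hence there is an integer $t$ with $\ell/2<t\le\ell$ such that $(0,t)$ is steep with probability at most $1/20+o(1)$. If $\mathcal E$ holds and $(0,t)$ is not steep, then for $1\le i\le\ell/2$ the third variable in \eqref{eq:three} gives
$$f(i,\ell)-f(0,\ell)\le f(i,t)-f(0,t)+w\le i\lambda+w\le i\log\Lambda.\qedhere$$
\end{proof}

We now define the closed walk. Choose a uniformly random edge and a uniformly random ordering $(a,b,c)$ of its three vertices in $U$. Run the random walk from $b$ for $\ell-1$ steps, ending at $v$. Each of $(a,b,\dots,v)$ and $(c,b,\dots,v)$ is distributed as the vertex sequence of a stationary walk of length $\ell$. Given $(a,c,v)$, choose independently
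\begin{itemize}
\item a stationary walk $W_1$ of length $\ell$, conditioned to go from $a$ to $v$;
\item a stationary walk $W_2$ of length $\ell$, conditioned to go from $c$ to $v$;
\item a uniformly random edge $e_0$ containing $a$ and $c$.
\end{itemize}
Without the conditioning on $(a,c,v)$, each of $W_1,W_2$ is a stationary walk. Let $Z$ consist of the step $(c,e_0,a)$, then $W_1$, and then the reversal of $W_2$. This is a closed walk with $k$ steps. We call its vertices $z_1,\dots,z_k$ its joints.

Write $\rho(a,c,v)=\Prob[v\mid a,c]/\pi(v)$. The pair $(a,c)$ has probability $d(a,c)/(6h)$. By \eqref{eq:walk}, a given closed walk therefore occurs as $Z$ with probability
\begin{equation}\label{eq:closed}
\Phi\cdot(6h)^{-k}\prod_{i=1}^k\pi(z_i)^{-1},\qquad\text{where}\quad\Phi=\frac{\rho(a,c,v)}{K_\ell(a,v)K_\ell(c,v)}.
\end{equation}
Call $Z$ \emph{good} if $\Phi\le\Lambda(\log n)^2$ and $W_1$, $W_2$ and their reversals are all regular. This depends only on the joints.

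\begin{claim}\label{cl:good}
With probability at least $1/2$, $Z$ is good and its edges form a copy of $\Ck$.
\end{claim}

\begin{proof}
We have
$$\Phi=\frac{\rho(a,c,v)}{K_{\ell-1}(b,v)}\cdot\frac{K_{\ell-1}(b,v)}{K_\ell(a,v)}\cdot\frac1{K_\ell(c,v)}.$$
Given $(a,b,c)$, the vertex $v$ has law $\pi(v)K_{\ell-1}(b,v)$, so the first factor has expectation at most $1$. The same is true of the third. Both are thus at most $\log n$ with probability $1-o(1)$. The middle factor is at most $\Lambda$ when $(a,b,\dots,v)$ is regular. Five applications of Claim~\ref{cl:regular} show that $Z$ is good with probability at least $3/4-o(1)$.

Consider two positions $t$ steps apart. By \eqref{eq:closed} and (P4), the probability that $Z$ is good and has the same joint in both positions is at most
$$\Lambda(\log n)^2\sum_{x\in U}\pi(x)^2K_t(x,x)K_{k-t}(x,x)\lesssim n^{20\delta}\,n^{\delta-1}\,n^{2\delta}.$$
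This tends to $0$, since $23\delta<1$.

Now condition on the joints, assumed distinct. By \eqref{eq:closed} the $k$ edges are independent, and each is uniform among the edges containing its two joints. Expose them in turn. Each must avoid the other joints and the non-joint vertices already exposed, fewer than $kr$ vertices in all. By (P3), some edge fails to do so with probability at most $k^2r/L=1/10$. The claim follows.
\end{proof}

\begin{claim}\label{cl:spread}
If $S$ is a set of $j\ge1$ edges, then $\Prob[Z\text{ is good and uses every edge of }S]\lesssim m^{-j}\tau^{j-1}$.
\end{claim}

\begin{proof}
There are $O(1)$ ways to assign positions in $Z$ to the edges of $S$ and to choose their joints. So we may prescribe the steps in a set $J$ of $j$ positions. Let $P$ be the probability that $Z$ is good and has these steps. If $j=k$, then \eqref{eq:closed} gives
$$P\lesssim\Lambda(n/m)^k\lesssim m^{-k}\tau^{k-1}.$$

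Let $j<k$, and suppose that $J$ consists of $g$ maximal arcs, separated by $g$ gaps. Bound $\Phi$ in \eqref{eq:closed} and sum over all ways to fill the gaps. A gap of length $t$ from $x$ to $y$ contributes $\pi(x)\pi(y)K_t(x,y)$, which cancels the factors $\pi(x)^{-1}$ and $\pi(y)^{-1}$ at its ends. There remain $j-g$ joints inside the arcs. Hence
$$P\lesssim\Lambda\,m^{-j}n^{j-g}B^g\lesssim m^{-j}n^{j-g+g\delta+40\delta/\ell}.$$
Since $\tau\ge n^{1+1/(2\ell)}$, this is enough provided that
$$1-g+g\delta+\frac{40\delta}\ell\le\frac{j-1}{2\ell}.$$
For $g\ge2$ the left side is at most $-1+22\delta<0$. For $g=1$ and $j-1>\ell/2$, it is at most $\frac1{80}+\frac1{2\ell}\le\frac{\ell+1}{4\ell}\le\frac{j-1}{2\ell}$.

It remains to treat a single arc with $j-1\le\ell/2$, so that $j\le\ell$. Fix $a,c,v$ and $1\le i\le\ell/2$. The conditional probability that $W_2$ begins with $i$ prescribed steps, ending at $y$, is
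$$O\big((n/m)^i\big)\cdot K_{\ell-i}(y,v)/K_\ell(c,v).$$
If the last ratio exceeds $\Lambda^i$, then no such $W_2$ is regular. We conclude:
\begin{itemize}
\item[(P5)] given $a,c,v$, the walk $W_2$ is regular and begins with $i\le\ell/2$ prescribed steps with probability $O((n\Lambda/m)^i)$. The same holds for $W_1$ and for both reversals.
\end{itemize}
There are three cases.

If $J$ lies within $W_1$ or within $W_2$, then $P=O(m^{-j}n^{j-1})$ by stationarity.

If $J$ consists of the last $j-i$ steps of $W_1$ and the last $i$ steps of $W_2$, where $1\le i\le j-1$, then stationarity of $W_1$ and (P5) give
$$P=O(m^{-(j-i)}n^{j-i-1})\cdot O((n\Lambda/m)^i).$$

Otherwise $J$ consists of the step $(c,e_0,a)$ and initial segments of $W_1$ and $W_2$, of total length $j-1$. That step takes its prescribed value with probability $1/(6h)$, so (P5) gives $P=O(m^{-1}(n\Lambda/m)^{j-1})$.

In each case $P=O(m^{-j}(n\Lambda)^{j-1})$. Finally, $n\Lambda\lesssim n^{1+1/(2\ell)}\le\tau$ because $\delta\le1/80$.
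\end{proof}

For a copy $F$ of $\Ck$, let $\nu(F)$ be the probability that $Z$ is good and has edge set $E(F)$. By Claim~\ref{cl:good} these numbers sum to at least $1/2$. Copies with $\nu(F)<n^{-kr}/4$ contribute at most $1/4$. So for some $u>0$ the family
$$\mathcal F=\{F:\ u\le\nu(F)<2u\}$$
satisfies $u|\mathcal F|=\Omega(1/\log n)$. Claim~\ref{cl:spread} now gives $\Delta_j(\mathcal F)\lesssim u^{-1}m^{-j}\tau^{j-1}\lesssim|\mathcal F|\,m^{-j}\tau^{j-1}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Define $\xi$ by $n^\xi=\min\{p/p_0,\,n\}$. In both parts $0\le\xi\le\min\{1,r/320\}$. By Theorem~\ref{thm:supersat}, we may apply Theorem~\ref{thm:containers} with $M=Cn^{r-\xi}$ and $\tau=m_0n^{\beta\xi}$. In (ii) we have $pM=Cm_0$ and $\tau=m_0(p/p_0)^\beta$. In (iii) we have $pM=Cpn^{r-1}$ and $\tau=m_0n^\beta$.
\end{proof}

For homomorphism counts, the same random closed walk can be analysed on average, in the manner of the entropy proofs of Sidorenko-type inequalities~\cite{Sz}. This gives a better constant.

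\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Let $H$ be an $r$-graph on $N$ vertices with $t=t(H)>0$. Let $(X_1,\dots,X_r)$ be a uniformly random ordered edge, which has entropy $\log(tN^r)$. Put $\eta=\Ent(X_1)\le\log N$. Let $x_0,x_1,\dots$ be the stationary Markov chain in which $(x_0,x_1)$ is distributed as $(X_1,X_2)$, and put $I_j=\Inf(x_0;x_j)$. By the chain rule and symmetry,
$$(r-1)I_1\le\sum_{i=2}^r\Inf(X_i;X_1,\dots,X_{i-1})=r\eta-\log(tN^r)\le\log(1/t).$$
For $j\ge1$ we have $I_j-I_{j+1}=\Inf(x_1;x_{j+1}\mid x_0)$, which is nonincreasing in $j$ by data processing. Hence $I_{\ell-1}-I_\ell\le I_1/(\ell-1)$.

Let $(a,b,c)=(X_1,X_2,X_3)$, and obtain $v$ by running the chain from $b$ for $\ell-1$ steps. Given $(a,c,v)$, sample independent paths of the chain of length $\ell$ from $a$ to $v$ and from $c$ to $v$. This gives a cyclic sequence of $k$ joints in which each consecutive pair is distributed as $(X_1,X_2)$.

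Since $\Inf(a,c;v)\le\Inf(b;v)=I_{\ell-1}$, we have $\Ent(a,c,v)\ge3\eta-I_1-I_{\ell-1}$. Each of the two paths adds $(\ell-1)\eta-\ell I_1+I_\ell$ to the entropy. So the joints have entropy at least
$$k(\eta-I_1)-I_{\ell-1}+2I_\ell\ge k(\eta-I_1)-I_1/(\ell-1).$$
Extend each consecutive pair independently to an ordered edge, using the law of $(X_3,\dots,X_r)$ given $(X_1,X_2)$. Each extension adds $\log(tN^r)-2\eta+I_1$. We obtain a random homomorphism from $\Ck$ to $H$ with entropy at least
$$k\log(tN^r)-k\eta-\frac{I_1}{\ell-1}\ \ge\ k(r-1)\log N+\Big(k+\frac1{(r-1)(\ell-1)}\Big)\log t.$$
As $\Ck$ has $k(r-1)$ vertices and $\ell-1=(k-3)/2$, the bound follows.
\end{proof}

\subsection{Lower bounds}

We use the template of Ruzsa and Szemer\'edi~\cite{RS}. Let $q\ge r$ be prime, let $W$ be a finite vector space over $\F_q$, and let $A\subseteq W$ be nonempty. The $r$-graph $H(W,A)$ has vertex set $[r]\times W$ and edges
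$$\{(i,\,w+ia):i\in[r]\}\qquad\text{for }w\in W,\ a\in A.$$
Let $T(A)$ be the largest number of solutions in $A^k$ of an equation $c_1a_1+\dots+c_ka_k=0$, where the $c_i$ are integers with $0<|c_i|<r$ and $\sum_ic_i=0$.

\begin{lemma}\label{lem:template}
If $H=H(W,A)$, then
$$t(H)=\Theta\Big(\frac{|A|}{|W|^{r-1}}\Big)\qquad\text{and}\qquad0<\frac{t_{\Ck}(H)}{t(H)^k}=O\Big(\frac{|W|\,T(A)}{|A|^k}\Big).$$
\end{lemma}

\begin{proof}
The elements of $[r]$ are distinct modulo $q$, so any two vertices of an edge determine $w$ and $a$. Thus $H$ has $|W||A|$ edges, and no pair lies in two of them. This gives the first estimate. Also $t_{\Ck}(H)>0$, since $\Ck$ is $r$-partite.

A homomorphism from $\Ck$ is determined, up to $O(1)$ choices, by the images $(i_1,w_1),\dots,(i_k,w_k)$ of the joints. With indices modulo $k$, these satisfy $i_{j+1}\ne i_j$ and $w_{j+1}-w_j=(i_{j+1}-i_j)a_j$ for some $a_j\in A$. Hence $\sum_j(i_{j+1}-i_j)a_j=0$. Choosing the $i_j$, then $w_1$, and then the $a_j$, we find $O(|W|\,T(A))$ homomorphisms. Dividing by $(r|W|)^{k(r-1)}$ completes the proof.
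\end{proof}

A random set $A$ has about $|A|^k/|W|$ solutions, and we need far fewer. Fix a prime $q\ge r$, let $d\ge\ell$, and put
$$X=\F_{q^{2d}},\qquad W=\F_{q^d}\times X^\ell,\qquad\Psi(x)=\big(x^{1+q^d},\,x^{1+q^{d+1}},\,\dots,\,x^{1+q^{d+\ell}}\big).$$
The first coordinate of $\Psi(x)$ is a norm, so it does lie in $\F_{q^d}$. Thus $\Psi$ maps $X$ to $W$, and $|W|=|X|^{\ell+1/2}=|X|^{k/2}$.

The coordinates of $\Psi$ are the parity checks of a symmetric rank-metric code of the kind studied by Delsarte and Goethals~\cite{DG} and Schmidt~\cite{Sch}. The first half of the next proof is the standard distance argument for such codes~\cite{Del,Gab}. Norms were used to shorten parity checks by Dumer~\cite{Dum}. What we exploit is parity: a nondegenerate form in $2\ell+1$ variables has no totally isotropic subspace of dimension more than $\ell$.

\begin{lemma}\label{lem:psi}
Let $c_1,\dots,c_k$ be nonzero elements of $\F_q$. If $\sum_{i=1}^kc_i\Psi(x_i)=0$, then $x_1,\dots,x_k$ span an $\F_q$-subspace of $X$ of dimension at most $\ell$.
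\end{lemma}

\begin{proof}
Put $S_j=\sum_ic_ix_i^{1+q^j}$. By hypothesis $S_{d+u}=0$ for $0\le u\le\ell$. Since $x^{q^{2d}}=x$ on $X$, we also have $S_{d-u}=(S_{d+u})^{q^{d-u}}=0$. So $S_j$ vanishes for the $k$ consecutive values $j=d-\ell,\dots,d+\ell$.

Let $b_1,\dots,b_\rho$ be a basis of the span of the $x_i$, so $\rho\le k$. Write $x_i=\sum_uM_{iu}b_u$, where $M$ is a $k\times\rho$ matrix over $\F_q$ of rank $\rho$. Let $D$ be the diagonal matrix with entries $c_1,\dots,c_k$. Then
$$S_j=\sum_{u=1}^\rho y_u\,b_u^{q^j},\qquad\text{where}\quad y_u=\sum_ic_iM_{iu}x_i=\sum_{u'=1}^\rho(M^{\top}DM)_{uu'}\,b_{u'}.$$
Lemma~\ref{lem:moore}, applied to the independent elements $b_u^{q^{d-\ell}}$, shows that every $y_u$ is zero. Since the $b_u$ are independent, $M^{\top}DM=0$.

The column space of $DM$ has dimension $\rho$. It lies in the kernel of $M^{\top}$, which has dimension $k-\rho$. Therefore $2\rho\le k$, and as $k$ is odd, $\rho\le\ell$.
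\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Let $A=\Psi(X\setminus\{0\})$. Suppose that $\Psi(x)=\Psi(y)$ for nonzero $x,y$, and put $z=x/y$. The first two coordinates give $z^{q^d}=z^{-1}=z^{q^{d+1}}$. Hence $z\in\F_q$ and $z^2=1$. It follows that $|A|=\Theta(|X|)$.

At most $q^{k\ell}|X|^\ell$ tuples in $X^k$ span a subspace of dimension at most $\ell$. So $T(A)=O(|X|^\ell)$ by Lemma~\ref{lem:psi}, as $q$ is fixed. For $H=H(W,A)$, Lemma~\ref{lem:template} gives
$$t(H)=\Theta\big(|X|^{1-k(r-1)/2}\big)\qquad\text{and}\qquad\frac{t_{\Ck}(H)}{t(H)^k}=O\big(|X|^{k/2+\ell-k}\big)=O\big(|X|^{-1/2}\big).$$
Letting $d\to\infty$, we obtain
$$s(\Ck)\ge\frac{1/2}{k(r-1)/2-1}=\frac1{k(r-1)-2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $F=\Ck$ we have $\kappa=r-1-\frac1{k-1}$ in Theorem~\ref{thm:transfer}, so $n^{-\kappa}=p_0$ and $n^{r-\kappa}=m_0$. The function $s/(k-1+s)$ is increasing in $s$ and equals $\alpha$ at $s=1/(k(r-1)-2)$. Now apply Theorems~\ref{thm:transfer} and~\ref{thm:gap}.
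\end{proof}

\section{Concluding remarks and some constructions}

Two questions remain. The first is to extend Theorem~\ref{thm:main}(ii) to all $p\le p_0n$ when $r<320$. Our proof needs most edges to contain a triple whose pairs have nearly average codegree, and in small uniformity this can fail.

The second is to find the exact value of $s(\Ck)$. Every $H(W,A)$ has $\Omega(|W||A|^\ell)$ closed walks of length $k$ that follow $\ell$ edges and return along them, using one edge three times. So the count in our construction is optimal for its values of $|W|$ and $|A|$, and an improvement within this template needs a relatively smaller $W$. We can achieve this for $k=5$. The same construction also bears on sparse removal lemmas.

\medskip

\textbf{A better construction for the $5$-cycle:} Here we combine an algebraic set of directions with a Behrend set of scalars.

\begin{proposition}\label{prop:five}
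For every $r\ge3$ we have $s(C_5^{(r)})\ge2/(7r-10)$. Consequently, for $k=5$, Theorem~\ref{thm:main}(i) holds with $1/(14r-19)$ in place of $\alpha$.
\end{proposition}

\begin{proof}
Let $q$ be a large prime, let $W=\F_q\times\F_{q^6}$, and let $\Gamma$ be the subgroup of $\F_{q^6}^*$ of order $q^2-q+1$. This is the group behind Kestenband's arcs~\cite{Kes}. The following claim may well be known in coding theory, and we include a proof.

\begin{claim}\label{cl:five}
Any five of the vectors $(1,x)$ with $x\in\Gamma$ are linearly independent over $\F_q$.
\end{claim}

\begin{proof}
Suppose that $\sum_{i=1}^jc_i(1,x_i)=0$, where $j\le5$, the $x_i\in\Gamma$ are distinct and the $c_i\in\F_q$ are nonzero. Clearly $j\ge3$. Put $y_i=x_i^q$. The conjugates of $x_i$ over $\F_q$ are, in order,
$$x_i,\quad y_i,\quad y_i/x_i,\quad1/x_i,\quad1/y_i,\quad x_i/y_i.$$
Let $P$ and $P'$ be the $3\times j$ matrices with columns $(1,x_i,y_i)$ and $(1,1/x_i,1/y_i)$ respectively. The relation and its conjugates say that $P\,{\rm diag}(c_i)\,P'^{\top}=0$. The automorphism $z\mapsto z^{q^3}$ carries $P$ to $P'$, so they have equal rank, and this rank is at most $\lfloor j/2\rfloor\le2$.

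Hence $u_0+u_1x_i+u_2y_i=0$ for all $i$, for some nonzero vector $(u_0,u_1,u_2)$. The $x_i$ are distinct, and so are the $y_i$ and the $y_i/x_i$. This forces $u_0,u_1,u_2$ all to be nonzero. Raising the relation to the power $q^3$ and clearing denominators gives
$$u_0^{q^3}x_iy_i+u_1^{q^3}y_i+u_2^{q^3}x_i=0.$$
Substituting $y_i=-(u_0+u_1x_i)/u_2$, we see that all the $x_i$ are roots of one quadratic with nonzero leading coefficient. This contradicts $j\ge3$.
\end{proof}

Let $M=\lfloor q/(100r^2)\rfloor$, take $R_0\subseteq[M]$ from Lemma~\ref{lem:behrend}, and put
$$R=10rM+R_0,\qquad A=\{b\,(1,x):\ b\in R,\ x\in\Gamma\}.$$
Then $|A|=q^{3-o(1)}$. Consider a solution of $\sum_{i=1}^5c_ib_i(1,x_i)=0$, where $0<|c_i|<r$, and partition the indices according to the value of $x_i$. By Claim~\ref{cl:five}, each class $J$ satisfies $\sum_{i\in J}c_ib_i\equiv0\pmod q$. In particular, no class is a singleton.

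There are at most $|\Gamma|q^4\le q^6$ solutions with a single class. Otherwise the classes have sizes $2$ and $3$. For either class $J$ we have $|\sum_{i\in J}c_ib_i|\le33r^2M<q$, so this sum vanishes over the integers. Each $b_i$ is within $M$ of $10rM$, which forces $\sum_{i\in J}c_i=0$. The $b_i$ with $i\in J$ are then equal: this is immediate if $|J|=2$ and follows from Lemma~\ref{lem:behrend} if $|J|=3$. So there are $O(|A|^2)$ solutions of this kind, and $T(A)=O(q^6)$.

For $H=H(W,A)$, Lemma~\ref{lem:template} gives
$$t(H)=q^{-(7r-10)-o(1)}\qquad\text{and}\qquad t_{C_5^{(r)}}(H)/t(H)^5\le q^{7+6-15+o(1)}=q^{-2+o(1)}.$$
Letting $q\to\infty$ proves the first statement. The second follows from Theorem~\ref{thm:transfer}.
\end{proof}

\textbf{Graphs with many triangles and few $5$-cycles:} Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} proved that an $n$-vertex graph with $o(n^2)$ five-cycles can be made triangle-free by deleting $o(n^{3/2})$ edges. They also constructed graphs with $o(n^{2.442})$ five-cycles for which this conclusion fails. The construction above lowers $2.442$ to $9/4+o(1)$.

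Take $r=3$ and consider the graph of pairs covered by edges of $H(W,A)$, with $W$ and $A$ as in Proposition~\ref{prop:five}. It is the union of $|W||A|$ edge-disjoint triangles, and it has $O(q^{13})$ closed walks of length $5$. Replace each vertex by $u=\lceil|W|/|A|^2\rceil=q^{1+o(1)}$ copies. The new graph has $n=3|W|u=q^{8+o(1)}$ vertices and $O(q^{13}u^5)=n^{9/4+o(1)}$ five-cycles. Since $K_{u,u,u}$ decomposes into $u^2$ triangles, it contains $|W||A|u^2=\Omega(n^{3/2})$ edge-disjoint triangles.

\begin{thebibliography}{99}
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.
\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.
\bibitem{CFSZ} D. Conlon, J. Fox, B. Sudakov and Y. Zhao, The regularity method for graphs with few 4-cycles, arXiv:2004.10180.
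\bibitem{CG} D. Conlon and W. T. Gowers, Combinatorial theorems in sparse random sets, \emph{Ann. of Math.} 184 (2016), 367--454.
\bibitem{CLS} D. Conlon, J. Lee and A. Sidorenko, Extremal numbers and Sidorenko's conjecture, arXiv:2307.04588.
\bibitem{Del} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.
\bibitem{DG} P. Delsarte and J.-M. Goethals, Alternating bilinear forms over $GF(q)$, \emph{J. Combin. Theory Ser. A} 19 (1975), 26--50.
\bibitem{Dum} I. Dumer, Nonbinary double-error-correcting codes designed by means of algebraic varieties, \emph{IEEE Trans. Inform. Theory} 41 (1995), 1657--1666.
\bibitem{Gab} E. M. Gabidulin, Theory of codes with maximum rank distance, \emph{Problemy Peredachi Informatsii} 21 (1985), 3--16.
\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, An efficient asymmetric removal lemma and its limitations, \emph{Forum Math. Sigma} (2025).
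\bibitem{Kes} B. C. Kestenband, Unital intersections in finite projective planes, \emph{Geom. Dedicata} 11 (1981), 107--117.
\bibitem{Lee} H. Lee, On Sidorenko exponents of hypergraphs, arXiv:2509.08680.
\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, second edition, Cambridge University Press, 1997.
\bibitem{MS} R. Morris and D. Saxton, The number of $C_{2\ell}$-free graphs, \emph{Adv. Math.} 298 (2016), 534--580.
\bibitem{MY} D. Mubayi and L. Yepremyan, Random Tur\'an theorem for hypergraph cycles, arXiv:2007.10320.
\bibitem{MY2} D. Mubayi and L. Yepremyan, On the random Tur\'an number of linear cycles, arXiv:2304.15003.
\bibitem{Nie} J. Nie, Random Tur\'an theorem for expansions of spanning subgraphs of tight trees, arXiv:2305.04193.
\bibitem{NieEven} J. Nie, Tur\'an theorems for even cycles in random hypergraph, \emph{J. Combin. Theory Ser. B} 167 (2024), 23--54.
\bibitem{NS1} J. Nie and S. Spiro, Sidorenko hypergraphs and random Tur\'an numbers, arXiv:2309.12873.
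\bibitem{NS2} J. Nie and S. Spiro, Random Tur\'an problems for hypergraph expansions, arXiv:2408.03406.
\bibitem{NSV} J. Nie, S. Spiro and J. Verstra\"ete, Triangle-free subgraphs of hypergraphs, \emph{Graphs Combin.} 37 (2021), 2555--2570.
\bibitem{Ruzsa} I. Z. Ruzsa, Solving a linear equation in a set of integers I, \emph{Acta Arith.} 65 (1993), 259--282.
\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978), 939--945.
\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.
\bibitem{S} M. Schacht, Extremal results for random discrete structures, \emph{Ann. of Math.} 184 (2016), 333--365.
\bibitem{Sch} K.-U. Schmidt, Symmetric bilinear forms over finite fields with applications to coding theory, \emph{J. Algebraic Combin.} 42 (2015), 635--670.
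\bibitem{Sz} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.
\end{thebibliography}

\end{document}
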